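# A first-order proof that elastic sets converge to the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Générau, Oudet and Velichkov proved that the elastic and λ-elastic sets of a torsion problem on a compact Riemannian manifold converge to the cut locus and the λ-cut locus. Their proof rests on a uniform semiconcavity estimate. We give a short proof that needs only $C^1$ regularity of the minimizers. It uses one explicit barrier and one maximum principle for the gradient. It also gives the rate $O(1/m)$ for the elastic sets, with a constant that is asymptotically sharp on round spheres. A final section recovers the semiconcavity estimate itself.

## 1. Introduction

Let $(M,g)$ be a smooth, compact, connected Riemannian $n$-manifold without boundary, with diameter $D$. Write $d_y=\operatorname{dist}(y,\cdot)$. Fix $b\in M$, put $d=d_b$, and let $\mathrm{Cut}$ be the cut locus of $b$. For $p\ne b$ and $\lambda>0$ set
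$$
|\nabla d|(p)=\max\Big\{0,\ \sup_{|v|=1}\partial_v^+d(p)\Big\},\qquad
\mathrm{Cut}^\lambda=\Big\{p\neq b:\ |\nabla d|(p)^2\le 1-\frac{\lambda^2}{d(p)^2}\Big\},
$$
where $\partial_v^+$ is the one-sided directional derivative. For $m>0$ let $u_m$ minimize
$$
I_m(v)=\int_M\big(|\nabla v|^2-mv\big)\quad\text{over}\quad\{v\in H^1(M):\ |\nabla v|\le1,\ v(b)=0\}. \tag{1}
$$
The elastic and λ-elastic sets are
$$
E_m=\{p\ne b:\ |\nabla u_m(p)|<1\},\qquad
E_{m,\lambda}=\Big\{p\neq b:\ |\nabla u_m(p)|^2\le1-\frac{\lambda^2}{u_m(p)^2}\Big\}.
$$
Choose $K\geq0$ with $\mathrm{Ric}\ge -Kg$, and put
$$
\Lambda=2n+2D\sqrt{(n-1)K}.
$$

**Theorem A.**

**(i)** There is $m_0=m_0(M)$ such that for $m\ge m_0$ we have $u_m\in C^1(M\setminus\{b\})$ and
$$
0\le d-u_m\le\frac{\Lambda}{2m},\qquad
\mathrm{Cut}\subset E_m\subset\Big\{p:\ \operatorname{dist}(p,\mathrm{Cut})<\frac\Lambda m\Big\}.
$$
In particular, $E_m\to\mathrm{Cut}$ in the Hausdorff sense.

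**(ii)** For all $\lambda,\varepsilon>0$, as $m\to\infty$,
$$
\sup_{p\in E_{m,\lambda}}\operatorname{dist}(p,\mathrm{Cut}^\lambda)\to0,\qquad
\sup_{p\in \mathrm{Cut}^{\lambda+\varepsilon}}\operatorname{dist}(p,E_{m,\lambda})\to0 .
$$

Here a supremum over the empty set is $0$, and the distance to the empty set is $+\infty$.

### Previous work

For Euclidean domains, Brezis and Sibony [BS] showed that the gradient constraint can be replaced by an obstacle. Caffarelli and Friedman [CF] showed that the elastic sets converge to the ridge. The λ-cut locus is modelled on the λ-medial axis of Chazal and Lieutier [CL].

Theorem A, without the rate for $E_m$ and the explicit constant, is due to Générau, Oudet and Velichkov [GOV, Theorem 1.1 and Lemma 5.1]. Theirs is the only proof I know of. Its main steps are:

1. smoothing the obstacle $d$, using Générau's theorem [G] that $\Delta d=-\infty$ on $\mathrm{Cut}$ in the barrier sense;
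2. a radial barrier at $b$, and $C^{1,1}$ regularity theory for obstacle problems;
3. Bochner's formula, to identify the obstacle problem with (1);
4. two further barriers, for the convergence of $u_m$ and of $E_m$;
5. uniform semiconcavity of $u_m$, obtained from a Korevaar-type concavity function, a free-boundary Hessian estimate and a maximum principle for the Hessian;
6. convergence of the gradients, deduced from step 5 and a gradient flow argument.

### What is new

- **Semiconcavity is not needed.** Bochner's argument survives the addition of any smooth term that is affine in $\nabla u_m$ (Lemma 4). This gives lower semicontinuity of the gradients directly, and removes step 5.
- **One barrier replaces three.** It is a paraboloid (Lemma 2), and it gives the new bound $\Lambda/m$ for the Hausdorff distance.
- **No regularity theorem for obstacle problems is quoted.** We use only linear elliptic theory. A short Jacobi field argument (Lemma 3) replaces [G].

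The passage to an obstacle problem, the use of Bochner's formula to get $|\nabla u|\le1$, and the closing compactness argument follow [GOV]. The bound in Lemma 1(b) is the Lewy–Stampacchia inequality [LS], which we reprove. The paraboloids are those of sup-convolution [LL]; the relation between touching paraboloids and cut times is studied in [CCHW]. The support functions in (F2) below are Calabi's [C].

Section 3 proves Theorem A. Section 4, which Theorem A does not use, proves the companion result [GOV, Theorem 1.3], including uniform semiconcavity.

## 2. Standard facts

Inequalities for Laplacians of $H^1$ functions are meant weakly. A *segment* is a unit-speed minimizing geodesic starting at $b$.

**(F1) Laplacian comparison** [SY, Ch. I]. For every $y\in M$,
$$
\Delta d_y\le \frac{n-1}{d_y}+\sqrt{(n-1)K}\quad\text{on }M\setminus\{y\}.
$$
Since $\Delta d_y^2=2d_y\Delta d_y+2$ there, and $d_y^2$ is smooth near $y$, we get $\Delta d_y^2\le\Lambda$ on $M$.

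**(F2) Geodesics** [S, Ch. III], [L, Chs. 10–11]. The set $\mathrm{Cut}$ is closed, and $d$ is smooth off $\mathrm{Cut}\cup\{b\}$. Every segment extends, as a segment, to a cut point. A cut point is either the endpoint of two segments or is conjugate to $b$ along a segment.

Let $\gamma:[0,\ell]\to M$ be a segment ending at $p\ne b$, and let $0<t<\ell$. Then
$$
h_t=t+d_{\gamma(t)}
$$
is smooth near $p$, and $\nabla h_t(p)=\gamma'(\ell)$. Its Hessian $A_t=\nabla^2h_t(p)$ satisfies $A_tJ(\ell)=J'(\ell)$ for every normal Jacobi field $J$ along $\gamma$ with $J(t)=0$. By the triangle inequality, $d\le h_t\le h_s$ for $t\le s$, with equality at $p$.

**(F3) Linear elliptic theory** [GT, Chs. 8–9]. We use the weak maximum principle and interior regularity. An $H^1$ function with locally bounded Laplacian is locally $C^{1,\alpha}$ for $\alpha<1$, with the usual estimate. It is smooth where its Laplacian is smooth.

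**(F4) Bochner's identity.** For smooth $v$ we have $\Delta\nabla v=\nabla\Delta v+\mathrm{Ric}(\nabla v)$, where $\Delta=\operatorname{tr}\nabla^2$. Hence
$$
\Delta|\nabla v|^2=2|\nabla^2v|^2+2\langle\nabla v,\nabla\Delta v\rangle+2\,\mathrm{Ric}(\nabla v,\nabla v).
$$

## 3. Proof of Theorem A

Put $\mu=m/2$ and $\delta=\Lambda/m$. Let $u$ minimize $I_m$ over $\{v\in H^1(M):v\le d\}$. A minimizer exists, because on this closed convex set $I_m$ differs by a constant from the coercive convex functional $\int|\nabla v|^2+m\int|d-v|$. The first variation gives
$$
\int\langle\nabla u,\nabla w\rangle\ge\mu\int w\qquad\text{whenever } w\in H^1(M),\ u+w\le d. \tag{2}
$$
We shall see that $u=u_m$ for large $m$.

### The obstacle problem

**Lemma 1.**

**(a)** $\Delta u\ge-\mu$. If $\varphi\in H^1(M)$ satisfies $\varphi\le d$ and $\Delta\varphi\ge-\mu$, then $\varphi\le u$. In particular, $u$ is unique and $u\ge0$.

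**(b)** $u\in C(M)\cap C^1(M\setminus\{b\})$. On the open set $\Omega=\{u<d\}$, the function $u$ is smooth and $\Delta u=-\mu$.

*Proof.* (a) Taking $w\le0$ in (2) gives $\Delta u\ge-\mu$. For $w=(\varphi-u)^+$, (2) gives
$$
\int|\nabla w|^2=\int\langle\nabla\varphi,\nabla w\rangle-\int\langle\nabla u,\nabla w\rangle\le\mu\int w-\mu\int w=0.
$$
So $w$ is a nonnegative constant, and (2) forces $w=0$.

(b) Put $z=d-u\ge0$ and $G=(n-1)/d+\sqrt{(n-1)K}$. Take $0\le\eta\in C_c^\infty(M\setminus\{b\})$ and set $\eta_k=(\eta-kz)^+$. Since $0\le(\eta-\eta_k)/k\le z$, inequality (2) and then (F1) give
$$
\begin{aligned}
\int\langle\nabla u,\nabla\eta\rangle\ \ge\ \int\langle\nabla u,\nabla\eta_k\rangle
&=\int\langle\nabla d,\nabla\eta_k\rangle-\int_{\{kz<\eta\}}\langle\nabla z,\nabla\eta-k\nabla z\rangle\\
&\ge-\int G\eta-\int_{\{kz<\eta\}}|\nabla z|\,|\nabla\eta| .
\end{aligned}
$$
The last integral tends to $0$ as $k\to\infty$, because $\nabla z=0$ a.e. on $\{z=0\}$. Thus $-\mu\le\Delta u\le G$ on $M\setminus\{b\}$, and $u$ is $C^1$ there by (F3). Continuity at $b$ follows from $0\le u\le d$. In $\Omega$, (2) allows small test functions of either sign, so $\Delta u=-\mu$ there. ∎

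### The barrier

**Lemma 2.** We have $u\ge d-\delta/2$ on $M$. Moreover, $u(x)=d(x)$ whenever $\operatorname{dist}(x,\mathrm{Cut})\ge\delta$.

*Proof.* For $y\in M$ let
$$
\varphi_y=d(y)-\frac{d_y^2+\delta^2}{2\delta}.
$$
Then $\varphi_y\le d(y)-d_y\le d$, and $\Delta\varphi_y\ge-\Lambda/(2\delta)=-\mu$ by (F1). So $u\ge\varphi_y$ by Lemma 1(a). Evaluating at $y$ gives the first claim.

If $\operatorname{dist}(x,\mathrm{Cut})\ge\delta$, a segment ending at $x$ extends by a further length $\delta$ to a segment ending at some point $y$. Then $d(y)=d(x)+\delta$ and $d_y(x)=\delta$. Hence $u(x)\ge\varphi_y(x)=d(x)$. ∎

### Contact points

**Lemma 3.** Suppose $p\ne b$ and $u(p)=d(p)$, and let $\gamma:[0,\ell]\to M$ be a segment ending at $p$. Then $\nabla u(p)=\gamma'(\ell)$, and $p\notin\mathrm{Cut}$.

*Proof.* We have $u\le h_t$ with equality at $p$, so $\nabla u(p)=\gamma'(\ell)$. In particular, $\gamma$ is the only segment ending at $p$. It remains to show that $p$ is not conjugate to $b$ along $\gamma$.

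First, $\operatorname{tr}A_t\ge-\mu$. Otherwise, for small $\sigma>0$, the function $u-h_t-\sigma d_p^2$ would be subharmonic near $p$ with a strict maximum at $p$, contradicting the maximum principle. Also, $A_t\le A_{\ell/2}$ for $t\le\ell/2$, since $h_t\le h_{\ell/2}$ with equality at $p$. So $A_t$ stays bounded as $t\to0$.

Let $J$ be a Jacobi field with $J(0)=J(\ell)=0$; it is normal. Let $J_t$ be the Jacobi field with $J_t(t)=0$ and $J_t'(t)=J'(t)$. Then $J_t\to J$ in $C^1$ as $t\to0$, so
$$
J'(\ell)=\lim_{t\to0}A_tJ_t(\ell)=0.
$$
Hence $J\equiv0$. ∎

### A maximum principle for the gradient

From now on, let $r=\operatorname{inj}(M)/4$ and take $m$ so large that $\delta\le2r$. By Lemma 2, $u=d$ on $B_{2r}(b)$, and $u>0$ off $b$. Thus $\nabla u$ is continuous on $\overline\Omega$. By Lemma 3, $\mathrm{Cut}\subset\Omega$ and $|\nabla u|=1$ on $\partial\Omega$.

**Lemma 4.** Let $X$ be a smooth vector field and $f$ a smooth function on $M$, and put
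$$
F=|\nabla u|^2+\langle X,\nabla u\rangle+f .
$$
If $m$ is large enough, depending only on $M$, $X$ and $f$, then $F<\max_{\partial\Omega}F$ in $\Omega$.

*Proof.* Let $L=\max_{\overline\Omega}|\nabla u|$. Since $\Delta u=-\mu$ in $\Omega$, (F4) gives there
$$
\Delta|\nabla u|^2\ge2|\nabla^2u|^2-2KL^2. \tag{3}
$$
So $|\nabla u|^2-(2KL^2/\mu)\,u$ is subharmonic in $\Omega$, and it is at most $1$ on $\partial\Omega$. Hence $L^2\le1+2KDL^2/\mu$. Thus $L^2\le2$ once $\mu\ge4KD$.

Using (F4) again, with constants $C$ depending only on $M$, $X$ and $f$,
$$
\Delta\langle X,\nabla u\rangle=\langle\Delta X,\nabla u\rangle+2\langle\nabla X,\nabla^2u\rangle+\mathrm{Ric}(X,\nabla u)\ge-|\nabla^2u|^2-C .
$$
Add (3) and use $|\nabla^2u|^2\ge(\Delta u)^2/n$. This gives
$$
\Delta F\ge\frac{\mu^2}{n}-C\quad\text{in }\Omega .
$$
For large $m$ the right side is positive, so $F$ has no local maximum in $\Omega$. ∎

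**Proof of Theorem A(i).** Lemma 4 with $X=0$ and $f=0$ gives $|\nabla u|<1$ in $\Omega$ for $m\ge m_0(M)$. By Lemma 3, $|\nabla u|=1$ on the rest of $M\setminus\{b\}$. Since $u(b)=0$, the function $u$ is admissible in (1). Every function admissible in (1) lies below $d$. Therefore
$$
u_m=u,\qquad E_m=\Omega\qquad(m\ge m_0). \tag{4}
$$
The assertions now follow from Lemmas 1–3. ∎

### Convergence of the gradients

**Lemma 5.** Let $p\ne b$.

**(a)** If $m_k\to\infty$ and $p_k\to p$, then $\liminf_k|\nabla u_{m_k}(p_k)|\ge|\nabla d|(p)$.

**(b)** There are points $p_m\to p$ with $|\nabla u_m(p_m)|\to|\nabla d|(p)$ as $m\to\infty$.

*Proof.* (a) We may assume $|\nabla d|(p)>0$. Take $0<a<|\nabla d|(p)$ and a unit vector $v$ with $\partial_v^+d(p)>a$. Extend $v$ to a smooth unit vector field $Y$ near $p$.

If $\xi$ is the final velocity of a segment ending at $p$, then $d\le h_t$ gives
$$
\langle Y,\xi\rangle\ge\partial_v^+d(p)>a.
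$$
Segments form a compact family in the $C^1$ sense. So $\langle Y,\xi\rangle>a$ also holds for all segments ending in some neighbourhood $N\not\ni b$ of $p$.

Take $0\le\chi\in C_c^\infty(N)$ with $\chi=1$ near $p$. Fix $T>0$ and put
$$
F=|\nabla u_m|^2+T\chi\,\big(a-\langle Y,\nabla u_m\rangle\big).
$$
By Lemma 3, $F\le1$ outside $\Omega\cup\{b\}$. By Lemma 4, $F\le1$ in $\Omega$ too, once $m$ is large. Hence, for large $m$,
$$
|\nabla u_m|\ge\langle Y,\nabla u_m\rangle\ge a-1/T\quad\text{on }\{\chi=1\}.
$$
The lower limit in (a) is therefore at least $a-1/T$. Let $T\to\infty$ and $a\uparrow|\nabla d|(p)$.

(b) Let $s>|\nabla d|(p)$. For all small $\rho>0$ we have $d<d(p)+s\rho$ on $\partial B_\rho(p)$. Otherwise, since $d$ is Lipschitz, some limit direction $v$ would satisfy $\partial_v^+d(p)\ge s$.

Fix such a $\rho<d(p)$. By uniform convergence, $u_m<u_m(p)+s\rho$ on $\partial B_\rho(p)$ for large $m$. Then $u_m-s\,d_p$ attains its maximum over $\overline{B_\rho(p)}$ at an interior point $q$. Since $d_p$ is $1$-Lipschitz, $|\nabla u_m(q)|\le s$.

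Let $s\downarrow|\nabla d|(p)$ and $\rho\downarrow0$. A diagonal choice gives $p_m\to p$ with $\limsup|\nabla u_m(p_m)|\le|\nabla d|(p)$. Part (a) gives the matching lower bound. ∎

**Proof of Theorem A(ii).** Suppose the first limit fails. Then there are $m_k\to\infty$ and points $p_k\in E_{m_k,\lambda}$ converging to some $p\notin\mathrm{Cut}^\lambda$. Since $d(p_k)\ge u_{m_k}(p_k)\ge\lambda$, we have $p\ne b$. Lemma 5(a) and uniform convergence give
$$
|\nabla d|(p)^2\le\lim_k\Big(1-\frac{\lambda^2}{u_{m_k}(p_k)^2}\Big)=1-\frac{\lambda^2}{d(p)^2},
$$
a contradiction.

Now let $p\in\mathrm{Cut}^{\lambda+\varepsilon}$. Then $|\nabla d|(p)^2<1-\lambda^2/d(p)^2$, so the points $p_m$ of Lemma 5(b) lie in $E_{m,\lambda}$ for large $m$. Thus the functions $\operatorname{dist}(\cdot,E_{m,\lambda})$ tend to $0$ pointwise on $\mathrm{Cut}^{\lambda+\varepsilon}$. They are $1$-Lipschitz and this set is totally bounded, so the convergence is uniform. ∎

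This completes the proof of the main theorem.

**Remark (sharpness).** On a round sphere we can take $K=0$, so $\Lambda=2n$. By uniqueness, $u_m$ is radial. The component of $E_m$ containing the antipode of $b$ is therefore a ball $B_R$ about the antipode, with $R\le2n/m$. On $\partial B_R$ the vector $\nabla u_m$ is the inner unit normal. The divergence theorem gives $\frac m2\operatorname{vol}(B_R)=\operatorname{area}(\partial B_R)$, so $mR\to2n$. Hence neither the rate nor the constant in the bound $\Lambda/m$ can be improved for spheres.

## 4. The second-order statements

For completeness we also prove [GOV, Theorem 1.3]. As in [GOV], a function $v$ is *$C$-semiconcave* on a set if $t\mapsto Ct^2-v(\gamma(t))$ is convex for every unit-speed geodesic $\gamma$ in that set.

**Theorem B.** There is $m_0=m_0(M)$ such that the following hold for $m\ge m_0$.

1. $u_m$ is locally $C^{1,1}$ on $M\setminus\{b\}$.
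2. $E_m=\{u_m<d\}$ is open, contains $\mathrm{Cut}$, and has positive distance from $b$.
3. If $m\ge m'\ge m_0$, then $u_m\ge u_{m'}$ and $E_m\subset E_{m'}$.
4. For every $\rho>0$, $u_m$ is $C(M,\rho)$-semiconcave on $M\setminus B_\rho(b)$.
5. $u_m\to d$ uniformly as $m\to\infty$.
6. The gradients converge in the sense of Lemma 5.

*Proof.* Items 2, 5 and 6 were proved above. Item 3 follows from (4) and Lemma 1(a) with $\varphi=u_{m'}$.

For items 1 and 4 we use the classical penalization method, as in [BK]. We apply it to a simplified form of the test quantity of [GOV, §6]. Fix $m\ge m_0$. Below, $C$ denotes constants depending only on $M$.

*Step 1: a smooth obstacle.* Let $\zeta$ be a fixed smooth function of $d$ with values in $[0,1]$, equal to $0$ on $B_{r/2}(b)$ and to $1$ outside $B_r(b)$. The $C^2$ norm of $\zeta d$ on $B_{2r}(b)$ is at most $C$. The Hessian comparison theorem [L, Ch. 11] gives $\nabla^2d\le(C/d)\,g$ off $\mathrm{Cut}\cup\{b\}$. Hence
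$$
|\nabla(\zeta d)|\le C,\qquad\nabla^2(\zeta d)\le Cg\qquad\text{on }M\setminus\mathrm{Cut}. \tag{5}
$$

Put $U=\zeta u$. It equals $\zeta d$ on $B_{2r}(b)$ and $u$ outside $B_r(b)$, so $U\in C^1(M)$ and $|\nabla U|\le C$. After increasing $m_0$, the bounded function $\nu=\Delta U+\mu$ is nonnegative on $M$. It vanishes in $\Omega$.

Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $\mathrm{Cut}$. Set
$$
\psi=(1-\eta)\zeta d+\eta D.
$$
Then $\psi$ is smooth and nonnegative, $\psi>U$ in $\Omega$, and $\psi=U$ outside $\Omega$.

*Step 2: penalization.* Let $\beta$ be smooth and convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $k\ge1$ consider
$$
\Delta v_k+\mu=k\beta(v_k-\psi)\quad\text{on }M. \tag{6}
$$
The constant $0$ is a subsolution, and a large constant independent of $k$ is a supersolution. So there is a smooth solution $v_k$ between them [SY, Ch. V, §1].

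Evaluating (6) at a maximum of $v_k-\psi$, and using that $\beta$ is nondecreasing, we get
$$
0\le k\beta(v_k-\psi)\le\mu+\max\Delta\psi\quad\text{on }M.
$$
By (F3), a subsequence converges in $C^1$ to some $v_\infty$, and the last bound forces $v_\infty\le\psi$.

We have $v_k>\psi\geq U$ where $\beta(v_k-\psi)\neq0$, and $U=\psi$ where $\nu\ne0$. Therefore
$$
\int|\nabla(v_k-U)|^2=\int(v_k-U)\big(\nu-k\beta(v_k-\psi)\big)\le\int(v_k-\psi)\,\nu .
$$
The limit of the right side is at most $0$. So $v_\infty=U+c$ for a constant $c$, and evaluating at $b$ gives $c\le0$. Consequently, for large $k$ in the subsequence,
$$
|\nabla v_k|\le C\ \text{ on }M,\qquad v_k<\psi\ \text{ on }\operatorname{supp}\eta. \tag{7}
$$

*Step 3: the Hessian bound.* Write $v=v_k$ for such a $k$. On the unit tangent bundle define
$$
H_v(e)=\nabla^2v(e,e)+|\nabla v|^2,
$$
and define $H_\psi$ likewise. Let $H_v$ attain its maximum at $e\in T_xM$. Extending $e$ by parallel transport along the geodesics from $x$ shows that, at $x$,
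$$
(\Delta\nabla^2v)(e,e)+\Delta|\nabla v|^2\le0.
$$
Commuting covariant derivatives gives $|\Delta\nabla^2v-\nabla^2\Delta v|\le C(|\nabla^2v|+|\nabla v|)$. Together with (F4) and (7), this yields at $x$
$$
\begin{aligned}
0&\ge\nabla^2(\Delta v)(e,e)+2\langle\nabla v,\nabla\Delta v\rangle+|\nabla^2v|^2-C\\
&\ge k\beta'(v-\psi)\,\big(H_v(e)-H_\psi(e)\big)+|\nabla^2v|^2-C .
\end{aligned}
$$
The second line uses (6), the inequalities $\beta',\beta''\ge0$, and $2\langle\nabla v,\nabla v-\nabla\psi\rangle\ge|\nabla v|^2-|\nabla\psi|^2$.

If the term containing $\beta'$ is nonnegative, then $|\nabla^2v(x)|^2\le C$, so $H_v(e)\le C$. If it is negative, then $v(x)>\psi(x)$ and $H_v(e)<H_\psi(e)$. In that case $x\notin\operatorname{supp}\eta$ by (7), so $\psi=\zeta d$ near $x$, and (5) gives $H_v(e)\le C$ again.

Thus $\nabla^2v_k\le Cg$ on $M$. Since $\Delta v_k\ge-\mu$, we also have $|\nabla^2v_k|\le C(1+m)$. In the limit, $U$ is $C$-semiconcave and $C^{1,1}$ on $M$.

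Finally, $u_m=U$ outside $B_r(b)$. On $B_{2r}(b)\setminus\{b\}$, the function $u_m=d$ is smooth with $\nabla^2d\le(C/d)\,g$. Convexity along a geodesic is a local property, so items 1 and 4 follow. ∎

## References

- **[BK]** H. Brezis, D. Kinderlehrer, *The smoothness of solutions to nonlinear variational inequalities*, Indiana Univ. Math. J. 23 (1974).
- **[BS]** H. Brezis, M. Sibony, *Équivalence de deux inéquations variationnelles et applications*, Arch. Rational Mech. Anal. 41 (1971).
- **[C]** E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958).
- **[CCHW]** P. Cannarsa, W. Cheng, J. Hong, W. Wei, *On the cut locus of Hamilton–Jacobi equations I: structure and propagation via the touching approach*, arXiv:2609.02879.
- **[CF]** L. Caffarelli, A. Friedman, *The free boundary for elastic-plastic torsion problems*, Trans. Amer. Math. Soc. 252 (1979).
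- **[CL]** F. Chazal, A. Lieutier, *The "λ-medial axis"*, Graphical Models 67 (2005).
- **[G]** F. Générau, *Laplacian of the distance function on the cut locus on a Riemannian manifold*, Nonlinearity 33 (2020); arXiv:1911.07479.
- **[GOV]** F. Générau, É. Oudet, B. Velichkov, *Cut locus on compact manifolds and uniform semiconcavity estimates for a variational inequality*, Arch. Ration. Mech. Anal. (2022), doi:10.1007/s00205-022-01821-0. Numbering follows arXiv:2006.07222.
- **[GT]** D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- **[L]** J. M. Lee, *Introduction to Riemannian Manifolds*, 2nd ed., Springer, 2018.
- **[LL]** J.-M. Lasry, P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986).
- **[LS]** H. Lewy, G. Stampacchia, *On the smoothness of superharmonics which solve a minimum problem*, J. Analyse Math. 23 (1970).
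- **[S]** T. Sakai, *Riemannian Geometry*, American Mathematical Society, 1996.
- **[SY]** R. Schoen, S.-T. Yau, *Lectures on Differential Geometry*, International Press, 1994.
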